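\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\inn}[1]{\langle #1\rangle}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[A Gelfand--Naimark theorem for commutator seminorms]{A Gelfand--Naimark theorem for the seminorms and operator $*$-algebras of spectral triples}
\author{Claude}
\date{Autonomous unpublished manuscript}

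\begin{abstract}
We characterize the seminorms $a\mapsto\|[D,a]\|$ on a unital $C^*$-algebra without reference to a Hilbert space. A matrix seminorm has this form exactly when it is lower semicontinuous and satisfies a weighted Leibniz inequality. A Lip-norm, with no matrix structure given, comes from a spectral triple exactly when it is lower semicontinuous and satisfies an $n\times n$ version of Rieffel's strong Leibniz inequality, and the spectral triple can then be chosen in any $K$-homology class. We determine which unital operator $*$-algebras are the $C^1$-algebras of unbounded Kasparov modules, and we prove that unbounded bivariant $K$-theory only depends on a canonical $C^1$-envelope. As applications, the H\"older seminorms of any lower semicontinuous Leibniz matrix seminorm are equivalent to commutator seminorms, and the quantum metric spaces arising from spectral triples form a closed class for the Gromov--Hausdorff propinquity.
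\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Gelfand and Naimark showed in \cite{GN} that the norm closed $*$-algebras of Hilbert space operators can be recognized from the norm alone. Ruan did the same for spaces of operators, using norms on all matrices, \cite{Ru}. The corresponding results for non-selfadjoint operator algebras and for operator $*$-algebras are in \cite{BRS,BKM}.

Noncommutative geometry adds first order information to a $C^*$-algebra $A$. A spectral triple with selfadjoint operator $D$ gives the seminorm
\[
L_D(a)=\|[D,a]\|,
\]
and this seminorm determines Connes' distance on the state space, \cite{Co}. Evaluated on matrices, it also determines an operator $*$-algebra, which plays the role of the $C^1$-functions.

Each of these objects has become the subject of an axiomatic theory. Rieffel's compact quantum metric spaces are built on abstract seminorms, \cite{Ri1,Ri2}. Abstract operator $*$-algebras underlie the unbounded Kasparov product, \cite{Me,KL}, and they are the objects of Kaad's Morita invariant unbounded bivariant $K$-theory $UK_*(\cA,B)$, \cite{Ka}. In both theories the axioms allow examples which do not come from any operator $D$. The problem of recognizing those that do goes back to Rieffel's work \cite{Ri2}, and in this paper we solve it for unital algebras.
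\medskip

Our main result needs one inequality on top of Ruan's axioms. The terminology is explained in Section \ref{s:semi}.

\begin{thm}\label{t:A}
Let $L$ be a densely defined matrix seminorm on a unital $C^*$-algebra $A$. There exist a faithful representation of $A$ and a selfadjoint operator $D$ with $L(a)=\|[D,a]\|$ for all matrices $a$ over $A$ if and only if $L$ is lower semicontinuous and
\begin{equation}\label{eq:WL}
L(xy)\le L(x\lambda)\,\|\lambda^{-1}y\|+\|x\|\,L(y)
\end{equation}
for all $x\in M_{n,r}(A)$, $y\in M_{r,n}(A)$ and all invertible scalar matrices $\lambda\in M_r(\cc)$.
\end{thm}

For $\lambda=1$ the inequality \eqref{eq:WL} is the Leibniz inequality. The extra freedom says that its two terms may be estimated in different bases of $\cc^r$.

A quantum metric space usually comes without matrix seminorms, and a spectral triple is required to have compact resolvent. The next theorem deals with both points.

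\begin{thm}\label{t:B}
Let $L$ be a Lip-norm on a unital $C^*$-algebra $A$. There exists a spectral triple over $A$ with $L(a)=\|[D,a]\|$ for all $a\in A$ if and only if $L$ is lower semicontinuous and
\begin{equation}\label{eq:net}
L(\alpha b^{-1}\alpha')\le\|\alpha b^{-1}\|\,\|b^{-1}\alpha'\|\,\max_j L(b_{jj})
\end{equation}
for all $n$, all invertible $b\in M_n(A)$ with scalar off-diagonal entries, and all scalar rows $\alpha$ and scalar columns $\alpha'$. In this case every class in $K^0(A)$ and in $K^1(A)$ contains such a spectral triple.
\end{thm}

For $n=1$ the inequality \eqref{eq:net} is Rieffel's strong Leibniz inequality $L(b^{-1})\le\|b^{-1}\|^2L(b)$, \cite{Ri3}. A version for selfadjoint elements, which is all that Connes' distance depends on, is given in Theorem \ref{t:one}.

Let us say that an operator $*$-algebra $\cA\subseteq A$ is a \emph{$C^1$-algebra} if its matrix norms are uniformly equivalent to $\|a\|+\|[D,a]\|$ for some unbounded Kasparov module $(\cA,X,D)$.

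\begin{thm}\label{t:C}
Let $\cA$ be a unital operator $*$-algebra with $C^*$-completion $A$, and let $L(a)$ be the distance in $\cA$ from a matrix $a$ to the scalar matrices.
\begin{enumerate}
\item $\cA$ is a $C^1$-algebra if and only if every $M_n(\cA)$ is inverse closed in $M_n(A)$ and there is a constant $C$ such that
\[
L(a)\le C\liminf_k L(a_k),\qquad L(\alpha b^{-1}\alpha')\le C\,\|\alpha b^{-1}\|\,L(b)\,\|b^{-1}\alpha'\|
\]
for all matrices $a,a_k,b$ over $\cA$ with $a_k\to a$ in $C^*$-norm and $b$ invertible, and all scalar matrices $\alpha,\alpha'$.
\item There is a canonical $C^1$-algebra $\cA^1$ with $\cA\subseteq\cA^1\subseteq A$ such that restriction is an isomorphism $UK_*(\cA^1,B)\cong UK_*(\cA,B)$ for every $\sigma$-unital $C^*$-algebra $B$.
\end{enumerate}
\end{thm}

We complement these theorems by the following results:
\begin{enumerate}
\item If \eqref{eq:WL} is only assumed for $\lambda=1$, then the H\"older seminorm of any exponent $\theta<1$ is still equivalent to a commutator seminorm.
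\item Rieffel's Leibniz and strong Leibniz inequalities on $A$ do not suffice for Theorem \ref{t:B}, even up to equivalence of seminorms.
\item A limit, for Latr\'emoli\`ere's propinquity, of quantum metric spaces coming from spectral triples again comes from a spectral triple.
\end{enumerate}
We do not know whether the first result holds for $\theta=1$. We also make no claim about the summability of the spectral triples in Theorem \ref{t:B}.
\medskip

Rieffel proved that lower semicontinuous Lipschitz seminorms can be obtained from Dirac operators if the representation is not required to be multiplicative, \cite{Ri2}, and Wu proved a matricial analogue, \cite{Wu}. For $*$-representations, particular seminorms have been realized, among them the Lipschitz seminorms of compact metric spaces, \cite{Ri2,CI}, and the distance to a $C^*$-subalgebra, \cite{Ri4}. Weaver takes the existence of a derivation as the definition of a noncommutative Lipschitz algebra, \cite{We}, while Blackadar and Cuntz start from Leibniz type inequalities, \cite{BC}. Theorem \ref{t:A} says which inequality joins these two approaches. We are not aware of an earlier characterization for $*$-representations.

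The proof of Theorem \ref{t:A} has two halves. The first produces a derivation from \eqref{eq:WL}. It uses the maximal dilations of Dritschel and McCullough, \cite{DM}, in a manner modelled on the multiplier proof of the Blecher--Ruan--Sinclair theorem, \cite{BEZ}. The second half replaces the derivation by commutators without changing the seminorm. Here we combine a separation argument with a ``lurking isometry'', as in Agler's realization theorem, \cite{Ag}. The same combination shows that the adversary bound is tight in quantum query complexity, \cite{LMRSS,BY}, and that analogy suggested our approximation by damped resolvents. Compact resolvents are obtained by the method of Baaj and Julg, \cite{BJ}.
\medskip

Section \ref{s:semi} contains the definitions. The two halves of the proof occupy Sections \ref{s:der} and \ref{s:hull}, and they are put together in Section \ref{s:rep}. We prove Theorem \ref{t:B} in Section \ref{s:cpt} and Theorem \ref{t:C} in Section \ref{s:uk}. Section \ref{s:holder} treats H\"older seminorms, and Section \ref{s:ex} treats examples and limits.

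\section{Matrix seminorms}\label{s:semi}
Throughout, $A$ is a unital $C^*$-algebra, $\|\cdot\|$ is the $C^*$-norm and $\Mat(A)$ is the set of all finite rectangular matrices over $A$. Complex matrices are regarded as elements of $\Mat(A)$ and are called \emph{scalar}. Representations are unital, and we often suppress them. Linear maps are applied to matrices entrywise, and an operator on $H$ acts diagonally on $H^n$. Seminorms may take the value $\infty$, and an inequality is only required when the seminorms on its right hand side are finite. For $a\in\Mat(A)$ we put
\[
\tilde a=\begin{pmatrix}0&a\\a^*&0\end{pmatrix}.
\]

\begin{dfn}
A \emph{matrix seminorm} on $A$ is a map $L:\Mat(A)\to[0,\infty]$ which is a seminorm on the matrices of each size and satisfies
\[
L(1)=0,\quad L(a^*)=L(a),\quad L(a\oplus b)=\max\{L(a),L(b)\},\quad L(\alpha a\beta)\le\|\alpha\|L(a)\|\beta\|
\]
for scalar $\alpha,\beta$. It is \emph{densely defined} if $\{a\in A: L(a)<\infty\}$ is dense, and \emph{lower semicontinuous} if it is so for the $C^*$-norm. It is \emph{Leibniz} if \eqref{eq:WL} holds for $\lambda=1$. It satisfies the \emph{inversion inequality} if
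\begin{equation}\label{eq:inv}
L(\alpha b^{-1}\alpha')\le\|\alpha b^{-1}\|\,L(b)\,\|b^{-1}\alpha'\|
\end{equation}
for all invertible matrices $b$ and all scalar $\alpha,\alpha'$.
\end{dfn}

Note that $L(\tilde a)=L(a)$. Let $D$ be a selfadjoint operator on a Hilbert space carrying a representation of $A$. Put $\sigma_r(a)=e^{irD}ae^{-irD}$ and
\[
L_D(a)=\sup_{r>0}r^{-1}\|\sigma_r(a)-a\|,\qquad a\in\Mat(A).
\]
This number is finite exactly when $a$ preserves $\Dom D$ and $[D,a]$ is bounded, and it then equals $\|[D,a]\|$. It suffices to check boundedness as a sesquilinear form on a core, \cite[Proposition 3.2.55]{BR}. We write $\|[D,a]\|=L_D(a)$ in all cases and call $L_D$ a \emph{commutator seminorm}. Taking direct sums shows that a supremum of commutator seminorms is a commutator seminorm. Adding a summand with $D=0$ makes the representation faithful. By a \emph{spectral triple} we mean that $D$ has compact resolvent and $L_D$ is densely defined.

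\begin{lemma}\label{l:nec}
A commutator seminorm is lower semicontinuous and satisfies \eqref{eq:WL} and \eqref{eq:inv}.
\end{lemma}
\begin{proof}
It is a supremum of continuous seminorms. Each $\sigma_r$ is isometric and fixes scalars, and
\begin{align*}
\sigma_r(xy)-xy&=(\sigma_r(x\lambda)-x\lambda)\lambda^{-1}y+\sigma_r(x)(\sigma_r(y)-y),\\
\sigma_r(\alpha b^{-1}\alpha')-\alpha b^{-1}\alpha'&=-\sigma_r(\alpha b^{-1})(\sigma_r(b)-b)b^{-1}\alpha'.\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{l:diss}
Let $L$ be lower semicontinuous and Leibniz. If $G\in M_n(A)$ and $\im G\ge\eta>0$, then $\|G^{-1}\|\le\eta^{-1}$ and $L(G^{-1})\le\eta^{-2}L(G)$. In particular $L(b^{-1})<\infty$ whenever $b$ is invertible and $L(b)<\infty$.
\end{lemma}
\begin{proof}
For small $\ep>0$ the matrix $K=1+i\ep G$ has norm at most $1-\ep\eta+O(\ep^2)$, and $G^{-1}=-i\ep\sum_{j\ge0}K^j$. Since $L(K^j)\le j\|K\|^{j-1}\ep L(G)$, we get $L(G^{-1})\le\ep^2(1-\|K\|)^{-2}L(G)$. Let $\ep\to0$. For the last claim write $b^{-1}=i(ib^*b)^{-1}b^*$.
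\end{proof}

\section{Derivations from the weighted Leibniz inequality}\label{s:der}
In this section $L$ is a densely defined matrix seminorm satisfying \eqref{eq:WL}, and $\cA$ is the dense unital $*$-subalgebra on which it is finite. By Ruan's theorem, $\cA/\ker L$ is a (possibly incomplete) operator space. A linear map $\delta:\cA\to B(K,H)$ is an \emph{$L$-contraction} if $\|\delta(a)\|\le L(a)$ for all $a\in\Mat(\cA)$, and an \emph{$L$-isometry} if equality always holds. It is \emph{hermitian} if $K=H$ and $\delta(a^*)=\delta(a)^*$.

For $x\in M_{n,r}(\cA)$ and $y\in M_{r,n}(\cA)$ let $x\odot y\in M_n(\cA\otimes\cA)$ have entries $\sum_l x_{il}\otimes y_{lj}$. For $\omega\in M_n(\cA\otimes\cA)$ we put
\[
p_1(\omega)=\inf_{\omega=x\odot y}L(x)\|y\|,\qquad p_2(\omega)=\inf_{\omega=x\odot y}\|x\|L(y).
\]
These are the Haagerup norms of $(\cA/\ker L)\otimes\cA$ and $\cA\otimes(\cA/\ker L)$, pulled back to $\cA\otimes\cA$. In particular they satisfy Ruan's axioms. Let $m:\cA\otimes\cA\to\cA$ be the multiplication.

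\begin{lemma}\label{l:sum}
We have $L(m(\omega))\le p_1(\omega)+p_2(\omega)$.
\end{lemma}
\begin{proof}
Let $\omega=x\odot y\neq0$. If the columns of $x$ or the rows of $y$ are linearly dependent over $\cc$, there is a scalar isometry $V$ with non-surjective range such that $\omega=xV\odot V^*y$. This step increases none of the four quantities $L(x),L(y),\|x\|,\|y\|$. Hence both infima may be taken over factorizations with independent columns and rows. Any two of these are related by $(x,y)\mapsto(x\lambda,\lambda^{-1}y)$ with $\lambda$ invertible, so the claim is \eqref{eq:WL}.
\end{proof}

We say that an $L$-contraction $\delta$ \emph{splits} if $\delta\circ m=m_1+m_2$ for linear maps with $\|m_i(\omega)\|\le p_i(\omega)$ on all matrices.

\begin{lemma}\label{l:split}
Every $L$-contraction splits.
\end{lemma}
\begin{proof}
Fix $a_0\in M_n(\cA)$ with $L(a_0)=1$ and a functional $\phi$ on $M_n(\cA)$ with $|\phi|\le L$ and $\phi(a_0)=1$. By Lemma \ref{l:sum} and the Hahn--Banach theorem, $\phi\circ m=\phi_1+\phi_2$ with $|\phi_i|\le p_i$. Since $p_2(a\otimes1)=0=p_1(1\otimes a)$,
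\[
\phi_1(a\otimes1)=\phi(a)=\phi_2(1\otimes a),\qquad a\in M_n(\cA).
\]
By \cite[Lemma 2.3.2]{ER} there are states $\mu_i,\nu_i$ on $M_n(\cc)$ such that
\begin{equation}\label{eq:ER}
|\phi_i(\alpha^*\omega\beta)|\le\mu_i(\alpha^*\alpha)^{1/2}\,p_i(\omega)\,\nu_i(\beta^*\beta)^{1/2}
\end{equation}
for all $\alpha,\beta\in M_{r,n}(\cc)$ and $\omega\in M_r(\cA\otimes\cA)$.

These states do not depend on $i$. Indeed, let $h\in M_n(\cc)$ be selfadjoint and let $\ep$ be real. Apply \eqref{eq:ER} with $\alpha=1+\ep h$, $\beta=1$, and $\omega=a_0\otimes1$ or $\omega=1\otimes a_0$ respectively. This gives
\[
1+\ep\re\phi(ha_0)\le1+\ep\mu_i(h)+O(\ep^2),
\]
so $\mu_i(h)=\re\phi(ha_0)$. In the same way $\nu_i(h)=\re\phi(a_0h)$. We drop the index.

Let $K_\mu$ be the Hilbert space obtained from $M_{1,n}(\cc)$ with the form $\mu(\alpha^*\alpha')$, and define $K_\nu$ similarly. For $\omega\in\cA\otimes\cA$ define $m_i(\omega):K_\nu\to K_\mu$ by $\inn{\alpha,m_i(\omega)\beta}=\phi_i(\alpha^*\omega\beta)$. Then $\|m_i(\cdot)\|\le p_i$ on all matrices by \eqref{eq:ER}. The map $\delta_{a_0}(a)=m_1(a\otimes1)$ is an $L$-contraction with $\inn{\alpha,\delta_{a_0}(a)\beta}=\phi(\alpha^*a\beta)$. Hence $\delta_{a_0}\circ m=m_1+m_2$ and $\|\delta_{a_0}(a_0)\|=1$.

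The direct sum over all $a_0$ is an $L$-isometry $\delta_0$ which splits. By Wittstock's extension theorem, every $L$-contraction is the composition of $\delta_0$ with a complete contraction defined on all bounded operators. It therefore splits as well.
\end{proof}

\begin{lemma}\label{l:ucp}
There are a hermitian $L$-isometry $\delta:\cA\to B(H)$ and a unital completely positive map $\rho:A\to B(H)$ such that
\begin{equation}\label{eq:rho}
\delta(ab)=\delta(a)\rho(b)+\rho(a)\delta(b),\qquad a,b\in\cA.
\end{equation}
\end{lemma}
\begin{proof}
To an $L$-contraction $\delta_1$ we associate the hermitian $L$-contraction
\[
\hat\delta_1(a)=\begin{pmatrix}0&\delta_1(a)\\\delta_1(a^*)^*&0\end{pmatrix}.
\]
Thus there is a hermitian $L$-isometry $j$. Consider the operator system spanned by $1$ and the operators $j(a)\oplus(-j(a))$. For selfadjoint matrices $\beta$ (scalar) and $c$, the element $\beta+(j(c)\oplus(-j(c)))$ is positive exactly when $\beta\ge0$ and $L((\beta+\ep)^{-1/2}c(\beta+\ep)^{-1/2})\le1$ for all $\ep>0$. So the unital completely positive maps on this system correspond to the hermitian $L$-contractions.

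Every unital completely positive map on an operator system has a maximal dilation, that is, a dilation which is a direct summand of each of its own dilations, \cite{DM}, see also \cite{DK}. Let $\delta:\cA\to B(H)$ be a maximal dilation of $j$. It is a hermitian $L$-isometry. Maximality means that if $\delta'$ is a hermitian $L$-contraction and $J$ is an isometry with $J^*\delta'(\cdot)J=\delta$, then $\delta'(\cdot)J=J\delta(\cdot)$.

Write $\delta\circ m=m_1+m_2$ by Lemma \ref{l:split}. The representation theorems for completely contractive bilinear and linear maps, \cite[Theorems 1.5.7 and 1.2.8]{BLM}, give
\[
m_1(a\otimes b)=\delta_1(a)\pi(b)W
\]
with a representation $\pi$ of $A$ on some $K$, an $L$-contraction $\delta_1:\cA\to B(K,H)$ and a contraction $W:H\to K$. After adding a summand to $\pi$ on which $\delta_1$ vanishes, we may assume that $W$ is an isometry. Putting $b=1$ gives $\delta_1(a)W=\delta(a)$.

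The isometry $J=2^{-1/2}\binom{1}{W}:H\to H\oplus K$ then satisfies $J^*\hat\delta_1(\cdot)J=\delta$. By maximality $\delta_1(a^*)^*=W\delta(a)$, that is, $\delta_1(a)=\delta(a)W^*$. Thus $m_1(a\otimes b)=\delta(a)\rho_1(b)$ with $\rho_1=W^*\pi(\cdot)W$.

The same argument applies to $a\otimes b\mapsto m_2(b^*\otimes a^*)^*$ and gives $m_2(a\otimes b)=\rho_2(a)\delta(b)$ with $\rho_2$ unital and completely positive. So $\delta(ab)=\delta(a)\rho_1(b)+\rho_2(a)\delta(b)$. Taking adjoints shows that this identity also holds with $\rho_1$ and $\rho_2$ interchanged. Put $\rho=(\rho_1+\rho_2)/2$.
\end{proof}

The map $\rho$ need not be multiplicative. We now show that $\delta$ extends to the Stinespring dilation of $\rho$ at no cost in norm.

\begin{prop}\label{p:der}
There are a representation $\pi$ of $A$ on a Hilbert space $K$ and an $L$-isometry $\partial:\cA\to B(K)$ with $\partial(ab)=\partial(a)\pi(b)+\pi(a)\partial(b)$.
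\end{prop}
\begin{proof}
Let $\pi$ be the minimal Stinespring dilation of $\rho$, acting on $K=H\oplus H^\perp$. For $\xi\in H$ write $\pi(a)\xi=\rho(a)\xi+v(a)\xi$ with $v(a)\xi\in H^\perp$. The span $\mathcal D$ of $v(\cA)H$ is dense in $H^\perp$, and $\rho(ab)-\rho(a)\rho(b)=v(a^*)^*v(b)$. Expanding $\delta((ab)c)=\delta(a(bc))$ by means of \eqref{eq:rho} gives
\[
\delta(a)\,v(b^*)^*v(c)=v(a^*)^*v(b)\,\delta(c).
\]
Equivalently, $\inn{v(b^*)\delta(a^*)\xi,\,v(c)\xi'}=\inn{v(a^*)\xi,\,v(b)\delta(c)\xi'}$ for $\xi,\xi'\in H$. It follows that
\[
X(b)\,v(c)\xi=v(b)\,\delta(c)\xi
\]
gives a well-defined operator $X(b)$ on $\mathcal D$, linear in $b$, with formal adjoint $X(b^*)$.

Let $b\in M_n(\cA)$ be selfadjoint and let $\zeta\in\mathcal D^n$. Then $X(b)\zeta=v(b)\xi$ for some $\xi\in H^n$, and hence $X(b)^{l}\zeta=v(b)\delta(b)^{l-1}\xi$ for all $l\ge1$. Since $X(b)$ is symmetric, the Cauchy--Schwarz inequality gives, for $l$ a power of two,
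\[
\|X(b)\zeta\|^{l}\le\|\zeta\|^{l-1}\|X(b)^l\zeta\|\le\|\zeta\|^{l-1}\,\|v(b)\|\,\|\delta(b)\|^{l-1}\|\xi\|.
\]
Letting $l\to\infty$ we get $\|X(b)\|\le\|\delta(b)\|=L(b)$. Passing to $\tilde b$ extends this to all matrices. Therefore $\partial(a)=\delta(a)\oplus(-X(a))$ is an $L$-isometry.

For $\xi\in H$, the identity \eqref{eq:rho} and the definition of $X$ give
\[
\partial(a)\pi(b)\xi+\pi(a)\partial(b)\xi=\delta(ab)\xi-X(a)v(b)\xi+v(a)\delta(b)\xi=\partial(ab)\xi .
\]
Using this three times, we find
\[
\partial(ab)\pi(c)\xi=\partial(abc)\xi-\pi(ab)\partial(c)\xi=\big(\partial(a)\pi(b)+\pi(a)\partial(b)\big)\pi(c)\xi .
\]
The vectors $\pi(c)\xi$ span a dense subspace of $K$, so we are done.
\end{proof}

\section{The commutator hull}\label{s:hull}
The derivation of Proposition \ref{p:der} need not be given by a commutator. In this section we describe the largest commutator seminorm which is bounded on a given set of matrices.

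\begin{dfn}
A \emph{system} is a set $\cS$ of selfadjoint matrices over $A$ which contains $0\in A$ and is closed under $c\mapsto-c$, direct sums, conjugation by permutation matrices and addition of selfadjoint scalar matrices. A pair $(\pi,T)$, consisting of a representation and a bounded selfadjoint operator, is \emph{admissible} if $\|[T,\pi(c)]\|\le1$ for all $c\in\cS$. For $t>0$ and $a\in\Mat(A)$ put
\[
N_t(a)=\sup\{\|[T,\pi(a)]\|:(\pi,T)\text{ admissible},\ \|T\|\le t\},\qquad N(a)=\sup_{t>0}N_t(a).
\]
We call the commutator seminorm $N$ the \emph{hull} of $\cS$.
\end{dfn}

If $L$ is a matrix seminorm, then $\cS_L=\{c=c^*:L(c)\le1\}$ is a system and its hull satisfies $N\le L$. We now fix an arbitrary system $\cS$.

\begin{prop}\label{p:lin}
Let $a\in M_k(A)$ be selfadjoint, let $t,\tau>0$ and suppose that $N_t(a)<1$. Then there exist $b\in\cS\cap M_n(A)$, a scalar $n\times k$ matrix $e$ and $\zeta\in M_{n,k}(A)$ such that
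\[
\|e\|=\tau^{-1},\qquad e^*\zeta=1,\qquad\|\zeta\|^2\le1+2\tau^2,\qquad\|b\zeta-ea\|\le(\tau t)^{-1}.
\]
\end{prop}
\begin{proof}
The elements of $\cS$ whose size is divisible by $k$ form a system over $M_k(A)$. If a pair is admissible for this system, then its operator commutes with $M_k(\cc)$, so the pair is the amplification of an admissible pair for $\cS$. We may therefore assume that $k=1$.

\emph{Separation.} For columns $x,y\in A^n$ we have $x^*\odot y=\sum_jx_j^*\otimes y_j\in A\otimes A$. Let $V$ be the real span of the tensors $x^*\odot x$. By polarization, $V$ contains
\[
\Omega(c,z)=i\big((cz)^*\odot z-z^*\odot cz\big)
\]
for each selfadjoint $c\in M_n(A)$ and each $z\in A^n$. For $\omega\in V$ and $h=h^*\in A$ put
\[
P(\omega,h)=\inf\ \max\operatorname{spec}\big(h+z^*z+tu^*u+tv^*v\big),
\]
where the infimum runs over all decompositions $\omega=\Omega(c,z)+u^*\odot u-v^*\odot v$ with $c\in\cS$. The function $P$ is finite. It is sublinear because $\cS$ is closed under direct sums. Choose a linear functional $(\omega,h)\mapsto\vartheta(\omega)+f(h)$ which is dominated by $P$ and agrees with $P$ at $(\Omega(a,1),0)$.

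Since $f(h)\le\max\operatorname{spec}h$, the functional $f$ is a state. Taking $h=-z^*z$ and $h=-tu^*u$ gives
\[
\vartheta(\Omega(c,z))\le f(z^*z),\qquad|\vartheta(u^*\odot u)|\le t\,f(u^*u).
\]
Extend $\vartheta$ complex linearly, and let $\pi$ be the GNS representation of $f$, with vectors $\hat x$. By the second inequality $\vartheta(x^*\otimes y)=\inn{\hat x,T\hat y}$ for a selfadjoint $T$ with $\|T\|\le t$. Then $\vartheta(\Omega(c,z))=\inn{\hat z,i[\pi(c),T]\hat z}$, so the first inequality, applied to $\pm c$, shows that $(\pi,T)$ is admissible. Hence $P(\Omega(a,1),0)\le N_t(a)<1$. We obtain
\[
\Omega(a,1)=\Omega(c,z)+u^*\odot u-v^*\odot v,\qquad c\in\cS,\quad\|z\|<1,\quad\|u^*u+v^*v\|<t^{-1},
\]
where we may assume that $u$ and $v$ have the same length.

\emph{The lurking isometry.} Put $\kappa=\tau\sqrt{t/2}$, $p=\kappa(u+v)$ and $q=i(u-v)/(2\kappa)$. Then $\|p\|<\tau$, $\|q\|<(\tau t)^{-1}$ and $i(q^*\odot p-p^*\odot q)=u^*\odot u-v^*\odot v$. Define columns of a common length $n$ by
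\[
\zeta_0=(\tau,z,p),\qquad w=(-a/\tau,cz,q),\qquad e=(1/\tau,0,0).
\]
The decomposition of $\Omega(a,1)$ now reads $w^*\odot\zeta_0=\zeta_0^*\odot w$. Equivalently, $g_\pm=w\pm i\zeta_0$ satisfy $g_+^*\odot g_+=g_-^*\odot g_-$. Hence $\|\phi(g_+)\|=\|\phi(g_-)\|$ in $\cc^n$ for every linear functional $\phi$ on $A$. The map $\phi(g_+)\mapsto\phi(g_-)$ extends to a unitary $U\in M_n(\cc)$, and $Ug_+=g_-$.

Let $U'$ be a unitary close to $U$ which does not have $1$ as an eigenvalue, and put
\[
\beta=i(1+U')(1-U')^{-1},\qquad\zeta'=\tfrac1{2i}(1-U')g_+,\qquad b=(0\oplus c\oplus0)-\beta .
\]
The scalar matrix $\beta$ is selfadjoint, so $b\in\cS$. As $U'\to U$ we have $\zeta'\to\zeta_0$ and $\beta\zeta'=\frac12(1+U')g_+\to w$. Therefore $e^*\zeta'\to1$ and $b\zeta'\to ea-(0,0,q)$. Since $\|\zeta_0\|^2<1+2\tau^2$ and $\|q\|<(\tau t)^{-1}$, the column $\zeta=\zeta'(e^*\zeta')^{-1}$ has the required properties when $U'$ is close enough to $U$.
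\end{proof}

The matrix $b$ may be far from invertible. We remedy this by damping.

\begin{lemma}\label{l:damp}
In the situation of Proposition \ref{p:lin}, let $s,\eta>0$ and put
\[
G_\eta=b+i(\eta+see^*),\qquad Z=\sqrt{1+2\tau^2}+(\tau t\eta)^{-1}.
\]
Then $\|G_\eta^{-1}e\|\le Z/s$, $\|e^*G_\eta^{-1}\|\le Z/s$ and
\[
\|is+s^2e^*G_\eta^{-1}e-a\|\le\eta Z^2+\|a\|^2/s .
\]
\end{lemma}
\begin{proof}
Put $r=b\zeta-ea$ and $G_0=b+isee^*$. Then $G_0\zeta=e(a+is)+r$. Since $\im G_0\ge0$, we have $G_\eta^*G_\eta\ge G_0^*G_0+\eta^2$. As $G_0$ and $G_\eta$ commute, it follows that $\|G_\eta^{-1}G_0\|\le1$ and $\|G_\eta^{-1}\|\le\eta^{-1}$. Thus
\[
G_\eta^{-1}e=(G_\eta^{-1}G_0\zeta-G_\eta^{-1}r)(a+is)^{-1}
\]
has norm at most $Z/s$. Replacing $i$ by $-i$ gives the same bound for $(G_\eta^*)^{-1}e$.

Now multiply $G_\eta\zeta=e(a+is)+r+i\eta\zeta$ by $e^*G_\eta^{-1}$ on the left and by $(a+is)^{-1}$ on the right. Since $e^*\zeta=1$,
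\[
(a+is)^{-1}-e^*G_\eta^{-1}e=e^*G_\eta^{-1}(r+i\eta\zeta)(a+is)^{-1},
\]
and this has norm at most $\eta Z^2/s^2$. Finally, $is+s^2(a+is)^{-1}=a-a^2(a+is)^{-1}$.
\end{proof}

\begin{thm}\label{t:hull}
The set $\{a\in\Mat(A):N(a)\le1\}$ is the norm closure of the set of matrices
\[
\beta+\alpha G^{-1}\alpha'\qquad\text{with}\qquad\|\alpha G^{-1}\|\,\|G^{-1}\alpha'\|\le1,
\]
where $\alpha,\alpha',\beta$ are scalar and $G$ is an invertible sum of an element of $\cS$ and a scalar matrix.
\end{thm}
\begin{proof}
The closure is contained in $\{N\le1\}$ by Lemma \ref{l:nec}. Suppose that $a$ is selfadjoint and $N(a)<1$. Apply Lemma \ref{l:damp} with $t=(\tau^2\eta)^{-1}$, and let $s\to\infty$ and $\eta,\tau\to0$. Then $Z\to1$, so the matrices $Z^{-2}(is+s^2e^*G_\eta^{-1}e)$ converge to $a$. They have the stated form. For a general $a$ with $N(a)<1$ we approximate $\tilde a$ and take a corner. The case $N(a)=1$ follows by scaling.
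\end{proof}

\begin{cor}\label{c:max}
If $L$ is a lower semicontinuous matrix seminorm which satisfies \eqref{eq:inv} and is at most $1$ on $\cS$, then $L\le N$. In particular this holds for commutator seminorms which are at most $1$ on $\cS$.\qed
\end{cor}

\section{The representation theorems}\label{s:rep}
\begin{proof}[Proof of Theorem \ref{t:A}]
The conditions are necessary by Lemma \ref{l:nec}. Suppose that they hold, and let $\partial$ be the derivation of Proposition \ref{p:der}. If $b$ is invertible and $L(b)<\infty$, then $L(b^{-1})<\infty$ by Lemma \ref{l:diss}, and
\[
\partial(\alpha b^{-1}\alpha')=-\pi(\alpha b^{-1})\,\partial(b)\,\pi(b^{-1}\alpha').
\]
Hence $L$ satisfies \eqref{eq:inv}. Let $N$ be the hull of $\cS_L$. Then $N\le L$, and $L\le N$ by Corollary \ref{c:max}. So $L$ is a commutator seminorm.
\end{proof}

We turn to seminorms which are only given on $A$ or on its selfadjoint part $A_{sa}$.

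\begin{thm}\label{t:one}
\begin{enumerate}
\item A seminorm $L:A\to[0,\infty]$ with $L(1)=0$ and $L(a^*)=L(a)$ is the restriction of a commutator seminorm if and only if it is lower semicontinuous and satisfies \eqref{eq:net}.
\item A real seminorm $L:A_{sa}\to[0,\infty]$ with $L(1)=0$ is the restriction of a commutator seminorm if and only if it is lower semicontinuous and
\begin{equation}\label{eq:real}
L\big(\re(\alpha b^{-1}\alpha')\big)\le\|\alpha b^{-1}\|\,\|b^{-1}\alpha'\|\,\max_jL(b_j)
\end{equation}
for all scalar rows $\alpha$ and columns $\alpha'$ and all invertible $b=\beta+\operatorname{diag}(b_1,\dots,b_n)$ with $\beta$ scalar and $b_j\in A_{sa}$.
\end{enumerate}
In the first case $L$ is the restriction of the hull of the system generated by $\{\tilde a:L(a)\le1\}$, and in the second case of the system generated by $\{a:L(a)\le1\}$.
\end{thm}
\begin{proof}
Necessity follows from Lemma \ref{l:nec}. For sufficiency let $N$ be the stated hull. Then $N\le L$ wherever $L$ is defined, and we must show that $N(a)\le1$ implies $L(a)\le1$. By lower semicontinuity it is enough to treat the elements $\beta+\alpha G^{-1}\alpha'$ of Theorem \ref{t:hull}, or their real parts in the second case.

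In the second case $G$ is a scalar matrix plus a diagonal matrix with selfadjoint entries in $\{L\le1\}$, so \eqref{eq:real} applies. In the first case $G$ is a scalar matrix plus a permuted direct sum of zeros and blocks $\tilde a_j$ with $L(a_j)\le1$. So there is a permutation matrix $Q$ such that $GQ$ has scalar off-diagonal entries and diagonal entries in $\{L\le1\}$. Apply \eqref{eq:net} to $\alpha G^{-1}\alpha'=(\alpha Q)(GQ)^{-1}\alpha'$.
\end{proof}

\section{Compact resolvents}\label{s:cpt}
We call a system $\cS$ \emph{compact} if $A$ is separable and the following holds. Whenever linear maps $\Psi_n:A\to B(H)$ with $\Psi_n(1)=0$ and $\sup_n\|\Psi_n\|_{cb}<\infty$ tend to zero pointwise in norm, we have $\sup_{c\in\cS}\|\Psi_n(c)\|\to0$.

\begin{lemma}\label{l:BJ}
Let $\cS$ be compact with hull $N$. Let $A$ be represented on a separable Hilbert space $H$, and let $F=F^*=F^3$ have finite dimensional kernel and compact commutators with $A$. Then there is a positive operator $\Lambda$, commuting with $F$, such that $D=F\Lambda$ is selfadjoint with compact resolvent, $D(1+D^2)^{-1/2}-F$ is compact and $L_D\le N$. If $F$ is odd for a grading which commutes with $A$, then so is $D$.
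\end{lemma}
\begin{proof}
Choose finite rank projections $P_m$ which increase to $1$ and commute with $F$ and with the grading. By \cite{Ar} there are convex combinations $u_n$ of $\{P_m:m\ge n\}$ with $\|[u_n,a]\|\to0$ for all $a\in A$. The maps
\[
\Psi_n(a)=[F(1-u_n),a]=[F,a](1-u_n)-F[u_n,a]
\]
tend to zero pointwise. After passing to a subsequence we have $\|\Psi_n(c)\|\le2^{-n}$ for all $c\in\cS$.

On each block $(P_m-P_{m-1})H$ the sum $\Lambda=\sum_{n\ge1}(1-u_n)$ is finite and acts as a scalar. These scalars tend to infinity, because each $u_n$ has finite rank. This gives the claims about $D$ and its bounded transform. On the core $\bigcup_mP_mH$ the form $[D,c]=\sum_n\Psi_n(c)$ is bounded by $1$ for $c\in\cS$. Hence $L_D\le N$ by Corollary \ref{c:max}.
\end{proof}

\begin{prop}\label{p:cpt}
Let $\cS$ be compact with densely defined hull $N$. Every class in $K^*(A)$ contains a spectral triple, with faithful representation, such that $L_D=N$ on $\Mat(A)$.
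\end{prop}
\begin{proof}
Every admissible pair is a direct sum of admissible pairs on separable spaces. For each matrix size and each rational $r$, the open set $\{N>r\}$ is the union of the open sets $\{a:\|[T,\pi(a)]\|>r\}$, and countably many of these suffice. So there is a sequence of admissible pairs $(\pi_j,T_j)$ on separable spaces $H_j$ with $N(a)=\sup_j\|[T_j,\pi_j(a)]\|$ for all $a$. We may assume that each pair occurs infinitely often and that $\pi_1$ is faithful.

Apply Lemma \ref{l:BJ} on $H_j$ with $F=1$, divide the resulting operator by $j$ and add a constant. This gives an operator $\Lambda_j\ge j+\|T_j\|$ with compact resolvent and $L_{\Lambda_j}\le N/j$. On $H_j\oplus H_j$ put
\[
D_j=\begin{pmatrix}\Lambda_j&(1-1/j)T_j\\(1-1/j)T_j&-\Lambda_j\end{pmatrix}.
\]
This operator has compact resolvent and $\|D_j^{-1}\|\le1/j$. Looking at an off-diagonal corner for the lower bound, we find
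\[
(1-1/j)\|[T_j,\pi_j(a)]\|\le L_{D_j}(a)\le N(a).
\]
Hence $D'=\bigoplus_jD_j$ has compact resolvent and $L_{D'}=N$.

Let $\gamma_1,\gamma_2,\gamma_3$ be the Pauli matrices. The operator $D'\otimes\gamma_1$, graded by $1\otimes\gamma_3$ in the even case, represents the zero class. Indeed, its bounded transform can be rotated to the degenerate cycle $1\otimes\gamma_2$.

Any class in $K^*(A)$ is represented by an operator $F$ as in Lemma \ref{l:BJ}: compress a normalized Fredholm module by the unit of $A$ and take the sign of the operator. The lemma gives $D_0$ in this class with $L_{D_0}\le N$. Put $D=D_0\oplus(D'\otimes\gamma_1)$.
\end{proof}

A \emph{Lip-norm} is a densely defined $*$-invariant seminorm $L:A\to[0,\infty]$ with kernel $\cc1$, such that $\sup\{|\phi(a)-\psi(a)|:L(a)\le1\}$ metrizes the weak$^*$ topology on the states. The last condition holds exactly when $\{L\le1\}$ has totally bounded image in $A/\cc1$, \cite{Ri1}. Lip-norms on $A_{sa}$ are defined in the same way.

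\begin{proof}[Proof of Theorem \ref{t:B}]
Necessity follows from Lemma \ref{l:nec}. Conversely, Theorem \ref{t:one} shows that $L$ is the restriction of the hull of the system $\cS$ generated by $\{\tilde a:L(a)\le1\}$. The algebra $A$ is separable, and for $\Psi_n$ as in the definition of compactness
\[
\sup_{c\in\cS}\|\Psi_n(c)\|\le\sup_{L(a)\le1}\|\Psi_n(a)\|\to0
\]
by total boundedness. So $\cS$ is compact and Proposition \ref{p:cpt} applies.
\end{proof}

The same proof shows that a lower semicontinuous Lip-norm on $A_{sa}$ comes from a spectral triple exactly when it satisfies \eqref{eq:real}.

\section{Operator $*$-algebras and unbounded bivariant $K$-theory}\label{s:uk}
Let $\cA$ be a unital operator $*$-algebra. As in \cite{Ka}, we assume that $\cA$ is a dense $*$-subalgebra of $A$ and that the inclusion is completely bounded. The quotient norms
\[
L(a)=\inf\{\|a-\beta\|_{\cA}:\beta\text{ scalar}\}
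\]
define a matrix seminorm, which we take to be infinite outside $\Mat(\cA)$. The norm $\|a\|_\cA$ is equivalent to $\|a\|+L(a)$. Here and below, equivalences are uniform in the size of the matrices. Let $N\le L$ be the hull of $\cS_L$.

For an unbounded Kasparov module $(\cA,X,D)$ we define $L_D$ by the formula in Section \ref{s:semi}. It equals $\|[D,a]\|$ on $\Mat(\cA)$, and Lemma \ref{l:nec} holds with the same proof.

\begin{lemma}\label{l:univ}
There is an unbounded Kasparov module $(\cA,X,D)$ with $\|[D,a]\|=N(a)$ for all $a\in\Mat(\cA)$.
\end{lemma}
\begin{proof}
For each $k\in\mathbb N$, a direct sum of admissible pairs gives a pair $(\pi_k,T_k)$ on a space $H_k$ with $\|T_k\|\le k$ and $\|[T_k,\pi_k(a)]\|=N_k(a)$ for all $a$. Let $B$ be the $c_0$-sum of the algebras $B(H_k)$, which is $\sigma$-unital. Take $X=B$ with the left action $(\pi_k)_k$ and the operator $D=(T_k+2k)_k$. Then $(D\pm i)^{-1}\in B$, so the resolvent is compact.
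\end{proof}

\begin{dfn}
The \emph{$C^1$-envelope} $\cA^1$ is the closure of $\cA$ in the graph norm of the derivation $[D,\cdot]$ from Lemma \ref{l:univ}.
\end{dfn}

This is the minimal operator $*$-algebra of $D$ in the sense of \cite{Ka}. Its matrix norms are equivalent to $\|a\|+N(a)$, and it is a $C^1$-algebra.

\begin{proof}[Proof of Theorem \ref{t:C}]
(1) If the conditions hold, then Theorem \ref{t:hull} gives $N\le L\le C^2N$ on $\Mat(\cA)$. So $\cA$ is a $C^1$-algebra by Lemma \ref{l:univ}.

Conversely, suppose that $\|a\|_\cA$ is equivalent to $\|a\|+L_D(a)$. The series in the proof of Lemma \ref{l:diss} then converges in $M_n(\cA)$ when $G\in M_n(\cA)$, so $M_n(\cA)$ is inverse closed. Put
\[
L'(a)=\max\{\|a\otimes1-1\otimes a\|,\,L_D(a)\},
\]
using the minimal tensor product. This matrix seminorm is lower semicontinuous and satisfies \eqref{eq:inv}, by the proof of Lemma \ref{l:nec}. For a state $\mu$ we have $\|a-\mu(a)\|\le\|a\otimes1-1\otimes a\|$, and $L'$ vanishes on scalars. Hence $L'$ is equivalent to $L$ on $\Mat(\cA)$, and the conditions follow.

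(2) We first describe $UK_*(\cA,B)$ for unital $\cA$. It consists of unbounded modular cycles $(X,D,\Delta)$ modulo unitary equivalence and bounded modular perturbation. By \cite[Section 8]{Ka}, $\Delta$ is invertible, the operators $\Delta^{\pm1/2}$ preserve $\Dom D$ and have bounded commutators with $D$, and $\bar D=\Delta^{-1/2}D\Delta^{-1/2}$ defines an unbounded Kasparov module. For two cycles on the same module we therefore have
\[
\Delta_1^{-1}(D_1a\Delta_2-\Delta_1aD_2)\Delta_2^{-1}=\bar D_1a-a\bar D_2+K_1a+aK_2
\]
with bounded adjointable $K_1,K_2$ which do not depend on $a$. Taking the cycles equal shows that $[\bar D,\cdot]$ is completely bounded on $\cA$. In general the formula shows that the cycles are bounded modular perturbations of each other exactly when $\bar D_1-\bar D_2$ is bounded. Thus $UK_*(\cA,B)$ is the monoid of unbounded Kasparov modules with completely bounded commutator, modulo unitary equivalence and bounded perturbation.

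For such a module $L_D\le C'L$ for some constant $C'$, and therefore $L_D\le C'N$ by Corollary \ref{c:max}. The derivation $[D,\cdot]$ is closed, so it extends to a completely bounded map on $\cA^1$. Hence $\cA$ and $\cA^1$ have the same modules, with the same equivalence relation.
\end{proof}

In particular, the conclusion $UK_*(\cA,B)\cong UK_*(\mathcal B,B)$ of the Morita invariance theorem in \cite{Ka} holds for unital $\cA$ and $\mathcal B$ as soon as their $C^1$-envelopes are Morita equivalent.

\begin{cor}
Suppose that the inclusion $\cA\to A$ is a limit of finite rank maps in the completely bounded norm. Then every class in $K^*(A)$ contains a spectral triple whose minimal operator $*$-algebra is $\cA^1$. In particular the bounded transform $UK_*(\cA,\cc)\to K^*(A)$ is surjective.
\end{cor}
\begin{proof}
The algebra $A$ is separable. Let $\Psi_n$ be as in the definition of compactness. For a finite rank map $\Phi=\sum_j\phi_j(\cdot)x_j$ we have $\|\Psi_n\Phi\|_{cb}\le\sum_j\|\phi_j\|\,\|\Psi_n(x_j)\|\to0$. So the restrictions of $\Psi_n$ to $\cA$ tend to zero in the completely bounded norm. Hence $\cS_L$ is compact, and Proposition \ref{p:cpt} applies.
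\end{proof}

\section{H\"older seminorms}\label{s:holder}
In this section $L$ is a lower semicontinuous matrix seminorm which is only assumed to be Leibniz, and $N_t$ refers to $\cS_L$. For $0<\theta<1$ we define the \emph{H\"older seminorm} by real interpolation:
\[
L^{(\theta)}(a)=\sup_{t>0}\ \inf_{a'}\big(t^\theta\|a-a'\|+t^{\theta-1}L(a')\big).
\]
For the Lipschitz seminorm of a compact metric space, this is equivalent on functions to the usual H\"older seminorm of exponent $\theta$. We compare it with the commutator seminorm
\[
N^{(\theta)}(a)=\sup_{t>0}t^{\theta-1}N_t(a).
\]

\begin{lemma}\label{l:log}
Let $a$ be a selfadjoint matrix with $N_t(a)<\ell$, and let $J\in\mathbb N$. There is a selfadjoint $a'$ with
\[
\|a-a'\|\le9\ell/t+2^{-J}t\|a\|^2/\ell,\qquad L(a')\le9(J+1)^2\ell .
\]
\end{lemma}
\begin{proof}
We may assume that $\ell=1$. Use Lemma \ref{l:damp} with $\tau=1$, $s=2^J/t$ and $\eta_j=2^{-j}s$ for $0\le j\le J$. In each case $Z\le3$. Put
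\[
x_j=e^*G_{\eta_j}^{-1},\qquad y_j=G_{\eta_j}^{-1}e,\qquad R_j=e^*G_{\eta_j}^{-1}e,
\]
so that $\|x_j\|,\|y_j\|\le3/s$. By Lemma \ref{l:diss} we have $L(G_{\eta_j}^{-1})\le\eta_j^{-2}$. The resolvent identity gives
\[
y_{j+1}=y_j+i\eta_{j+1}G_{\eta_{j+1}}^{-1}y_j,\qquad R_{j+1}=R_j+i\eta_{j+1}x_{j+1}y_j .
\]
The first identity and the Leibniz inequality yield $\eta_{j+1}L(y_{j+1})\le\eta_jL(y_j)+3/s$. As $\eta_0L(y_0)\le1/s$, we get $\eta_jL(y_j)\le3(j+1)/s$. The same bound holds for $x_j$. The second identity then yields $s^2L(R_{j+1}-R_j)\le9(2j+3)$. Since $s^2L(R_0)\le1$, we obtain $s^2L(R_J)\le9(J+1)^2$. Take $a'=s^2\re R_J$. The norm estimate follows from Lemma \ref{l:damp} with $\eta=1/t$.
\end{proof}

\begin{thm}
There is a constant $C_\theta$, depending only on $\theta$, such that
\[
\tfrac12N^{(\theta)}\le L^{(\theta)}\le C_\theta N^{(\theta)}\qquad\text{on }\Mat(A).
\]
If $L$ restricts to a Lip-norm on $A$, then $L^{(\theta)}$ is equivalent on $A$ to the seminorm of a spectral triple.
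\end{thm}
\begin{proof}
The first inequality follows from $N_t(a)\le2t\|a-a'\|+L(a')$. For the second, it suffices to treat a selfadjoint $a$ with $N^{(\theta)}(a)<1$. Choose $m\in\mathbb N$ so large that
\[
E:=1+18(2m+8)^2\le2^{m(1-\theta)},
\]
and put $t_j=2^{mj}$ for $j\in\mathbb Z$. We construct selfadjoint $a_j$ with
\[
\|a-a_j\|\le20\,t_j^{-\theta},\qquad L(a_j)\le E\,t_j^{1-\theta}.
\]
For all sufficiently negative $j$ we take $a_j=0$. Given $a_j$, put $t=t_{j+1}$. Then $L(a_j)\le t^{1-\theta}$, so $N_t(a-a_j)<2t^{1-\theta}$. Apply Lemma \ref{l:log} to $a-a_j$ with $\ell=2t^{1-\theta}$ and $J=2m+7$, and put $a_{j+1}=a_j+a'$. Then
\[
\|a-a_{j+1}\|\le(18+200\cdot2^{-7})\,t^{-\theta}\le20\,t^{-\theta},\qquad L(a_{j+1})\le E\,t^{1-\theta}.
\]
Using $a'=a_j$ for $t\in[t_j,t_{j+1}]$ in the definition of $L^{(\theta)}$ gives $L^{(\theta)}(a)\le20\cdot2^{m\theta}+E$.

Suppose that $L$ restricts to a Lip-norm. The seminorm $L^{(\theta)}$ is finite wherever $L$ is. For every $t$, its unit ball lies within distance $2t^{-\theta}$ of a multiple of the unit ball of $L$. So $L^{(\theta)}$ and $N^{(\theta)}$ restrict to Lip-norms, and Theorem \ref{t:B} applies to $N^{(\theta)}$.
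\end{proof}

\section{Examples and limits}\label{s:ex}
\subsection{Ergodic actions}
Let a compact group act ergodically on $A$ by automorphisms $\sigma_g$, and let $\ell$ be a continuous length function. Rieffel showed in \cite{Ri1} that
\[
L(a)=\sup_{g\neq1}\|\sigma_g(a)-a\|/\ell(g)
\]
is a Lip-norm. It satisfies the conditions of Theorem \ref{t:B}, by the proof of Lemma \ref{l:nec}. So it is exactly the seminorm of a spectral triple, whether or not the group is a Lie group. The same conclusion holds for every lower semicontinuous Lip-norm of the form $\|\partial(a)\|$, with $\partial$ a derivation into an operator $A$-bimodule. Indeed, its domain is inverse closed in all matrix algebras by the series in Lemma \ref{l:diss}, and \eqref{eq:net} follows as in the proof of Theorem \ref{t:A}.

\subsection{A strongly Leibniz Lip-norm which is not a commutator seminorm}
On $A=C(\mathbb N\cup\{\infty\})$ put
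\[
L(f)=\sum_{k\ge1}2^k|f(k)-f(\infty)| .
\]
This is a lower semicontinuous Lip-norm. It satisfies the Leibniz and strong Leibniz inequalities on $A$, because each summand does. It is thus a $C^*$-metric in the sense of \cite{Ri3}.

\begin{prop}
The Lip-norm $L$ is not equivalent to the restriction of a commutator seminorm.
\end{prop}
\begin{proof}
Suppose that $L_D\le L$ on $A$. Let $p_k$ be the indicator function of $\{k\}$ and put $X_k=2^{-k}[D,p_k]$. Then $\|X_k\|\le1$ and $X_k=X_kp_k+p_kX_k$. The $p_k$ are orthogonal projections, so $\sum_{k\le n}X_kp_k$ and $\sum_{k\le n}p_kX_k$ have norm at most $\sqrt n$. Thus $f_n=\sum_{k\le n}2^{-k}p_k$ satisfies $L_D(f_n)\le2\sqrt n$, whereas $L(f_n)=n$.
\end{proof}

\subsection{Gromov--Hausdorff limits}
We recall the description of the dual propinquity by tunnels, \cite{La1,La2}. Lip-norms are here lower semicontinuous, defined on selfadjoint elements, and Leibniz for the Jordan and Lie products. The sequence $(A_k,L_k)$ converges to $(A,L)$ when there are such spaces $(E_k,L^k)$, unital surjective $*$-homomorphisms $\pi_k:E_k\to A$ and $\pi_k':E_k\to A_k$, and numbers $\ep_k\to0$, with two properties:
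\begin{enumerate}
\item $L$ and $L_k$ are the quotient seminorms of $L^k$.
\item Every state of $E_k$ is within distance $\ep_k$ of a state pulled back from $A$, and of a state pulled back from $A_k$.
\end{enumerate}

\begin{thm}
If $(A_k,L_k)$ converges to $(A,L)$ and each $L_k$ comes from a spectral triple, then so does $L$.
\end{thm}
\begin{proof}
For selfadjoint $d\in E_k$, the second property shows that $\|\pi_k(d)\|$ and $\|\pi'_k(d)\|$ differ from $\|d\|$ by at most $\ep_kL^k(d)$. The bounded selfadjoint sequences $(d_k)$ with $\sup_kL^k(d_k)<\infty$ span a $*$-algebra. Its elements have the same norm in $\prod A/\bigoplus A$ as in $\prod A_k/\bigoplus A_k$. This holds for selfadjoint elements by the preceding estimate, and then for all elements by the $C^*$-identity. The closures of the two images are therefore isomorphic. By the first property, the first closure contains the constant sequences. We obtain a unital embedding $\iota:A\to\prod A_k/\bigoplus A_k$.

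If $a\in A_{sa}$ and $L(a)<\infty$, then lifting $a$ to $E_k$ shows that $\iota(a)$ is represented by a selfadjoint sequence $(a_k)$ with $\limsup L_k(a_k)\le L(a)$. Conversely, let $(a_k)$ be any selfadjoint representative of $\iota(a)$ with $\limsup L_k(a_k)<\infty$. For large $k$, lift $a_k$ to $d_k$ with $L^k(d_k)\le L_k(a_k)+1/k$. Then $\pi_k(d_k)\to a$, so $L(a)\le\limsup L_k(a_k)$ by lower semicontinuity.

Now let $b=\beta+\operatorname{diag}(b_j)$ be as in \eqref{eq:real}. Represent each $\iota(b_j)$ by a sequence of the first kind. The resulting matrices $b^{(k)}$ over $A_k$ are invertible for large $k$, and their inverses represent $\iota(b^{-1})$. Apply \eqref{eq:real} to $L_k$ and $b^{(k)}$ and take the upper limit. This proves \eqref{eq:real} for $L$, and the remark at the end of Section \ref{s:cpt} finishes the proof.
\end{proof}

\end{document}
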